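\documentclass[letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\up}{\overline{\vartheta}}
\newcommand{\lo}{\underline{\vartheta}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\TM}{\mathfrak{M}}
\newcommand{\Sh}{\widehat{S}}
\newcommand{\Gap}{\mathrm{GAP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\title{Shannon and von Neumann meet Turing: Undecidability of the Minimax Theorem for Channel Coding in the Presence of a Jammer}
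\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the zero-sum game between an encoder-decoder team and a jammer over a finite memoryless channel, with the average probability of error as payoff. The jammer does not see the transmission. It picks a state for the whole block and a substate for each letter. When there are no substates, Jose and Kulkarni proved that the min-max and max-min values agree asymptotically at all but finitely many rates, and they found the $\epsilon$-capacity. We determine how far such a theory can go. The max-min value always has a single-letter limit, and so does the $\epsilon$-capacity for $\epsilon<1/2$, apart from points of discontinuity. For every rational $\epsilon\in[1/2,1)$, however, no algorithm approximates the $\epsilon$-capacity to within any fixed number of bits, and it is undecidable whether the asymptotic minimax theorem holds. This is so for channels with rational transition probabilities in which the substate matters in only one state. The reason is that a jammer who wants to confuse the decoder must play genuine codewords. It thereby becomes a second user of the team's codebook, and we use this to embed an undecidable multi-letter entropy problem in a point-to-point code.
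\end{abstract}

\section{Introduction}
A communication system that faces a jammer can be assessed in two ways. We may fix the code and let the jammer respond, or fix the jammer's strategy and let the code respond. Jose and Kulkarni \cite{JK} call the first answer the \emph{Shannon solution}, and speak of a \emph{von Neumann solution} when the two answers agree. For compound channels they proved asymptotic agreement at all but finitely many rates, and computed the common value. Vora and Kulkarni \cite{VK} proved a minimax theorem for non-symmetrizable arbitrarily varying channels (AVCs). These results invite a general theory, with a criterion for agreement and a formula for the Shannon solution. This paper shows that no such theory exists, and locates the error probability at which it fails.

We use the common generalization of the two models, the compound AVC \cite{CAVC}. It is a family $\cW=\{W_\theta(b|a,t)\}$ with finite sets of inputs $a\in\cA$, outputs $b$, states $\theta\in\Theta$ and substates $t\in\cT$. The jammer chooses $\theta$ and $t^n\in\cT^n$ according to a distribution $q$, and the channel law is $\prod_i W_\theta(y_i|x_i,t_i)$. A message $S$ is uniform on $M=\lceil 2^{nR}\rceil$ values. The team chooses a stochastic code $(Q_{X|S},Q_{\Sh|Y})$. The upper and lower values of the game are
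\[
\up(n;R)=\min_{Q_{X|S},Q_{\Sh|Y}}\max_q\ \PP(\Sh\ne S),\qquad
\lo(n;R)=\max_q\min_{Q_{X|S},Q_{\Sh|Y}}\PP(\Sh\ne S),
\]
and $\up\ge\lo$ always. The $\epsilon$-capacity is $C_\epsilon=\sup\{R>0:\limsup_n\up(n;R)\le\epsilon\}$, with $\sup\emptyset=0$. A state is \emph{static} if $W_\theta$ does not depend on $t$. The game of \cite{JK} is the case where all states are static.

There are two natural questions. When does $\up-\lo$ tend to zero? And what is the limit of $\up$, or equivalently, what is $C_\epsilon$? Already in \cite{JK} the limit is a discontinuous function of $R$. To keep such effects out of the discussion, we pose the second question with margins in both rate and error.

\smallskip\noindent
\textbf{Problem $\Gap(\epsilon)$.} The input is a channel $\cW$ with rational transition probabilities and positive rationals $R,\Delta,\gamma$. Decide which of the following holds, given that one of them does:
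\[
\text{(Y)}\quad\limsup_n\up(n;R+\Delta)\le\epsilon,\qquad\qquad
\text{(N)}\quad\liminf_n\up(n;R)\ge\epsilon+\gamma .
\]

We find that, for rational $\epsilon\in[0,1)$, \emph{$\Gap(\epsilon)$ is decidable if and only if $\epsilon<1/2$}. The decidable half follows from standard techniques. The undecidable half is our main result. Given a rational $\epsilon\ge1/2$ and a Turing machine $\TM$, we construct a channel and an interval of rates, of any prescribed length, on which
\[
\lim_n\lo(n;R)=\epsilon,\qquad\text{and}\qquad \lim_n\up(n;R)=\epsilon\iff \TM\text{ halts}.
\]
If $\TM$ does not halt, the upper value eventually exceeds $\epsilon$ by an amount that we can compute. All states of the channel but one are static. Thus, letting the jammer act letter by letter in a single state takes us from the closed formula of \cite{JK} to a problem on which every computable converse method fails. The ordinary capacity of a compound AVC remains single-letter.

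The mechanism is as follows. In the non-static state the channel is symmetric in the input and the substate. A jammer that plays a random codeword therefore causes an error half of the time. We arrange that it does best to play a genuine codeword, because the decoder detects anything else. Some of the team's messages then experience the jammer's codeword as interference, and they survive only if certain functions of the codebook have \emph{small} entropy. The static states force the same functions to have \emph{large} entropy. An optimal code must therefore solve a system of multi-letter entropy equations, and such systems can encode the halting problem.

\subsection{Related Work}
Ahlswede and Wolfowitz \cite{AW} studied the $\epsilon$-capacity of compound channels under average error. For the AVC, the elimination of correlation is due to Ahlswede \cite{Ahl}, and the role of symmetrizability was established by Ericson \cite{Eri} and by Csisz\'ar and Narayan \cite{CN}. Hughes \cite{Hug} found the list capacities. Chaudhuri et al.\ \cite{CAVC} found the capacity of the compound AVC with two states.

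The closest negative result is that of Boche, Schaefer and Poor \cite{BSP}, who answered a question of Ahlswede by showing that the $\epsilon$-capacity of compound channels is not Turing computable. That result concerns exact evaluation for channels given by computable real numbers. It does not survive margins, since the formula of \cite{JK} decides $\Gap(\epsilon)$ for compound channels at every $\epsilon$. Uncomputability with a gap is known for channels with memory \cite{EP}. Li \cite{Li}, K\"uhne and Yashfe \cite{KY} and Yashfe \cite{Yas} proved that network coding and exact membership in entropy regions are undecidable. We need an approximate version of such statements, which we prove in Section~\ref{sec:entropy}.

Our proof relies on the undecidability of subgroup tests \cite{BCLV,BCV} and on the polynomial Freiman--Ruzsa theorem \cite{GGMT}. It also borrows three ideas. Group relations are encoded by entropy constraints in \cite{Li,KY}. Conditioning on a sparse random set of coordinates comes from \cite{Mon,RT}. That the entropy of interference is subtracted from a user's rate is familiar from \cite{EC,BE}.

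\subsection{Organization}
Section~\ref{sec:back} states the results that we quote. Section~\ref{sec:easy} treats the lower value and the regime $\epsilon<1/2$. Section~\ref{sec:entropy} constructs an undecidable entropy problem. Section~\ref{sec:hard} embeds it in the game and proves the main theorem. Section~\ref{sec:conc} concludes. Two proofs are placed in appendices.

\subsection{Notation}
Logarithms are to base 2, $[k]=\{1,\dots,k\}$, and $\II\{\cdot\}$ is an indicator. $I(P,V)$ is the mutual information of the channel $V$ with input distribution $P$. For $a\in\F^k$ and a permutation $\pi$ of $[k]$, the vector $a\circ\pi$ has entries $a(\pi(i))$. All random variables take finitely many values unless a density is specified.

\section{Background}\label{sec:back}
\subsection{Symmetrizability}
The channel $\cW$ is \emph{symmetrizable} if there are states $\theta,\theta'$, possibly equal, and kernels $T,T'$ from $\cA$ to $\cT$ such that
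\begin{equation}\label{eq:sym}
\sum_tT(t|a')W_\theta(b|a,t)=\sum_tT'(t|a)W_{\theta'}(b|a',t)\qquad\text{for all }a,a',b.
\end{equation}
A channel with at most two states that is not symmetrizable has positive capacity under deterministic codes and average error \cite[Thm.~1]{CAVC}, \cite{CN}.

\subsection{Subgroup tests}
Let $\Gamma$ be a nonempty finite set, and let $F(\Gamma)$ be the free group on $\Gamma$, with identity $e$. Given $\ell\ge1$, let $\Sigma$ be the set of reduced words of length at most $\ell$, and let $\Sigma^\circ=\Sigma\setminus\{e\}$. A \emph{finite action} is a homomorphism $\sigma$ from $F(\Gamma)$ to the permutations of some $[k]$. The \emph{pattern} of $i\in[k]$ is $\{w\in\Sigma^\circ:\sigma(w)i=i\}$.

\begin{theorem}[\cite{BCLV,BCV}]\label{thm:BCLV}
There is an algorithm that maps a Turing machine $\TM$ to $\Gamma$, $\ell$, a family $\cF$ of subsets of $\Sigma^\circ$ and a rational $\lambda>0$ with the following property. If $\TM$ halts, some finite action has all its patterns in $\cF$. Otherwise, in every finite action at least a fraction $\lambda$ of the points have patterns outside $\cF$.
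\end{theorem}

In the language of \cite{BCLV}, the subgroup test attached to $\TM$ has a perfect finitely described strategy in the first case, and sofic value at most $1-\lambda$ in the second. We take $\ell$ so that $\Sigma$ contains all queried words, and let $\cF$ consist of the patterns that pass every challenge of positive probability. We may assume that $\cF$ is nonempty. Indeed, patterns are closed under inversion, so adding a singleton $\{s\}$, $s\in\Gamma$, to $\cF$ changes nothing.

\subsection{Ruzsa distance}
For random variables $A,B$ in $\F^k$, let $d[A;B]=H(A'+B')-\frac12H(A)-\frac12H(B)$, where $A',B'$ are independent copies of $A,B$. We use three facts from \cite{GGMT}.
\begin{itemize}
\item[(R1)] Balog--Szemer\'edi--Gowers lemma: with $T=A+B$,
\[\textstyle\sum_t\PP(T=t)\,d[(A|T=t);(B|T=t)]\le3I(A;B)+2H(T)-H(A)-H(B).\]
\item[(R2)] Polynomial Freiman--Ruzsa theorem: there is a subspace $V$ with $d[A;U_V]\le6\,d[A;B]$, where $U_V$ is uniform on $V$.
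\item[(R3)] For every linear map $\phi$, $\ |H(\phi A)-H(\phi B)|\le2\,d[\phi A;\phi B]\le2\,d[A;B]$.
\end{itemize}

\section{The Lower Value and the Regime $\epsilon<1/2$}\label{sec:easy}
Let $\cV=\bigcup_\theta\mathrm{conv}\{W_\theta(\cdot|\cdot,t):t\in\cT\}$ and define the nondecreasing function
\[
\vartheta(R)=\inf_\mu\ \sup_{V\in\cV}\ \mu\{P:I(P,V)\le R\},
\]
where $\mu$ ranges over finitely supported distributions on input distributions $P$.

\begin{proposition}\label{prop:easy}
Let $R,\eta>0$.
\begin{enumerate}
\item $\vartheta(R-\eta)\le\liminf_n\lo(n;R)\le\limsup_n\lo(n;R)\le\vartheta(R+\eta)$.
\item If $\cW$ is not symmetrizable, then $\limsup_n\up(n;R)\le\vartheta(R+\eta)$.
\item If $\cW$ is symmetrizable, then $\liminf_n\up(n;R)\ge1/2$.
\item From rational $\cW,R,\eta$ one can compute a rational $v$ with $\vartheta(R-\eta)\le v\le\vartheta(R)$.
\end{enumerate}
\end{proposition}

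The proof combines the approach of \cite{JK} with that of \cite{Ahl}, and is given in Appendix~\ref{app:easy}. For $\epsilon<1/2$ it follows that $C_\epsilon=0$ if $\cW$ is symmetrizable. Otherwise $C_\epsilon$ is the inverse of $\vartheta$ at $\epsilon$, wherever that inverse is continuous.

\begin{corollary}\label{cor:easy}
$\Gap(\epsilon)$ is decidable for every rational $\epsilon\in[0,1/2)$.
\end{corollary}
\begin{IEEEproof}
Condition \eqref{eq:sym} is a linear feasibility problem. If it is feasible, (Y) is impossible. Otherwise compute $v$ with $\vartheta(R+\Delta/3)\le v\le\vartheta(R+2\Delta/3)$. By parts 1 and 2 of the proposition, (Y) implies $v\le\epsilon$ and (N) implies $v\ge\epsilon+\gamma$.
\end{IEEEproof}

\section{An Undecidable Entropy Problem}\label{sec:entropy}
An \emph{entropy system} $\cE$ consists of finite sets $\cC$ and $\cU$, an integer $r\ge\max\{4,\log|\cC|\}$, and \emph{tests} $(g_j,h_j)$ for $j\in[J]$. Here $g_j:\cU\times\cC\to\F^r$, and $h_j\in[0,r]$ is rational. For a random word $\xi\in\cC^k$ put
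\[
H_j(\xi)=H\bigl(g_j(U,\xi)\,\big|\,U\bigr),
\]
where $U$ is uniform on $\cU^k$ and independent of $\xi$, and $g_j$ acts letter by letter. We call $\xi$ a \emph{$\delta$-solution} if $|H_j(\xi)-kh_j|\le\delta k$ for all $j$. We call $\xi$ \emph{affine} if $g_j(u,\xi)$ is uniform on an affine subspace for all $j$ and all $u\in\cU^k$.

\begin{theorem}\label{thm:entropy}
There is an algorithm that maps a Turing machine $\TM$ to an entropy system $\cE$ and a rational $\delta\in(0,1)$ such that:
\begin{enumerate}
\item some affine word $\xi$ of length 1 has $H_j(\xi)\ge h_j$ for all $j$;
\item if $\TM$ halts, there is an affine $0$-solution;
\item if $\TM$ does not halt, there is no $\delta$-solution of any length.
\end{enumerate}
\end{theorem}

In this section and in Appendix~\ref{app:perm}, the constants implied by $O(\cdot)$ are absolute.

\subsection{The system}
Take $\Gamma,\ell,\cF,\lambda$ from Theorem~\ref{thm:BCLV}, and fix $s_0\in\Gamma$. Let $\eta\le1/2$ be the reciprocal of an integer, to be chosen below. Put $\delta=\eta^3$, $\mathcal D=\{\delta,2\delta,\dots,1\}$ and $\cU=\mathcal D^2$.

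A letter of $\cC$ consists of bits $A_w$ for $w\in\Sigma$, bits $Z_s,Z'_s$ for $s\in\Gamma$, and a \emph{label} $L\in\{0,1,2\}^{\Sigma^\circ}$ such that $\{w:L_w=0\}\in\cF$. For a word of length $k$, the same symbols denote the corresponding vectors of length $k$. Write $\bar Z_s=(Z_s,Z'_s)$ and $\bar A_{w,s}=(A_w,A_{ws})$. The tests are listed below, with outputs written as strings of $r$ bits and with $(u,u')\in\cU$.
\begin{itemize}
\item[(T1)] $L$ has target $0$, and $A_e$ has target $1$.
\item[(T2)] For $s\in\Gamma$ and $w,ws\in\Sigma$: both $\bar A_{w,s}$ and $\bar Z_s+\bar A_{w,s}$ have target $1$, and $(\bar Z_s,\bar A_{w,s})$ has target $2$.
\item[(T3)] For $s\in\Gamma$ and $\alpha,\alpha'\in\mathcal D$: $\ (\II\{u\le\alpha\}Z_s,\ \II\{u'\le\alpha'\}Z'_s)$ has target $\alpha+\alpha'-\alpha\alpha'$.
\item[(T4)] For $w\in\Sigma^\circ$: $\ \II\{L_w=0\}(A_e+A_w)$ has target $0$. For $c\in\{1,2\}$, the bit that equals $A_e+A_w$ if $L_w=c$, and $Z_{s_0}$ otherwise, has target $1$.
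\end{itemize}
Note that (T3) with $\alpha=\alpha'=1$ gives $\bar Z_s$ the target $1$. The key point is that (T2) and (T3) force $Z'_s$ to be essentially a permutation of $Z_s$.

\begin{lemma}\label{lem:perm}
Let $\bar Z=(Z,Z')$ and $\bar A$ be random elements of $(\F^k)^2$ that meet the targets of (T2) and (T3) to within $\delta k$. Then there are a random variable $\Omega$, jointly distributed with $\bar Z$, and a permutation $\pi$ of $[k]$ determined by $\Omega$, such that
\[
I(\Omega;\bar Z)=O(\delta k),\qquad H(Z'+Z\circ\pi\,|\,\Omega)=O(\eta k).
\]
\end{lemma}

The lemma is proved in Appendix~\ref{app:perm}.

\subsection{Proof of Theorem~\ref{thm:entropy}}
For part 1, fix any label and take all bits independent and uniform.

For part 2, let $\sigma$ be an action on $[k]$ whose patterns all lie in $\cF$. Let $A_e$ and the $Z_s$ be independent and uniform on $\F^k$. Put $A_w=A_e\circ\sigma(w)$ and $Z'_s=Z_s\circ\sigma(s)$, so that $A_{ws}=A_w\circ\sigma(s)$. Set $L_w(i)=0$ at the fixed points of $\sigma(w)$. On every other cycle of $\sigma(w)$ use the values $1$ and $2$, each at least once.

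The labels are constant and every test is linear in the bits, so this word is affine. Tests (T1) and (T2) are met exactly. In (T3), each bit of $Z_s$ is revealed with probability $\alpha+\alpha'-\alpha\alpha'$. In (T4) the first output is zero. The pairs $\{i,\sigma(w)i\}$ with $L_w(i)=c$ are distinct edges of a forest, so the sums $A_e(i)+A_e(\sigma(w)i)$ are independent and uniform. Hence the other two outputs have entropy $k$.

For part 3, let $\xi$ be a $\delta$-solution of length $k$. We construct an action with few patterns outside $\cF$.

\emph{Step 1: the action.} Apply Lemma~\ref{lem:perm} to $\bar Z_s$ and $\bar A_{e,s}$ for each $s$, obtaining $\Omega_s$ and $\pi_s$. Draw each $\Omega_s$ from its conditional law given $\bar Z_s$, independently given $\xi$. Put $\Omega=(L,(\Omega_s)_s)$. Then
\[
\iota:=I(\Omega;\xi)\le H(L)+\sum_sI(\Omega_s;\bar Z_s)=O(|\Gamma|\delta k).
\]
Conditioning on $\Omega$ lowers the entropy of a function of $\xi$ by at most $\iota$. It therefore raises the mutual information of two such functions by at most $\iota$. Let $\tau$ be the action with $\tau(s)=\pi_s$. It is determined by $\Omega$.

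\emph{Step 2: $A_w$ is close to $A_e\circ\tau(w)$.} Let $w,ws\in\Sigma$, write $\bar A=\bar A_{w,s}$, and put $\phi(z,z')=z'+z\circ\pi_s$. By (T2), $I(\bar A;\bar A+\bar Z_s)\le3\delta k$. Since $\phi(\bar A)=\phi(\bar A+\bar Z_s)+\phi(\bar Z_s)$,
\[
H(\phi(\bar A)|\Omega)\le H(\phi(\bar Z_s)|\Omega)+I(\bar A;\bar A+\bar Z_s|\Omega)=O(|\Gamma|\eta k).
\]
Let $N_w=A_w+A_e\circ\tau(w)$. Then $N_e=0$ and $N_{ws}+N_w\circ\pi_s=\phi(\bar A)$. So $H(N_{ws}|\Omega)$ and $H(N_w|\Omega)$ differ by $O(|\Gamma|\eta k)$. With $\zeta=\ell|\Gamma|\eta k$, we obtain $H(N_w|\Omega)=O(\zeta)$ for all $w\in\Sigma$.

\emph{Step 3: the labels describe the patterns.} Fix $w\in\Sigma^\circ$, and let $B_0=\{i:L_w(i)=0,\ \tau(w)i\ne i\}$. The linear map $a\mapsto(a+a\circ\tau(w))|_{B_0}$ has rank at least $|B_0|/2$, because it loses at most one dimension on each cycle of length at least two. Its value at $A_e$ therefore has entropy, given $\Omega$, at least
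\[
\EE|B_0|/2-\bigl(k-H(A_e|\Omega)\bigr)=\EE|B_0|/2-O(\zeta).
\]
That value equals $(A_e+A_w+N_w)|_{B_0}$, which has conditional entropy $O(\zeta)$ by (T4) and Step 2. Hence $\EE|B_0|=O(\zeta)$.

For $c\in\{1,2\}$ let $B_c=\{i:L_w(i)=c,\ \tau(w)i=i\}$. On $B_c$, the output of the test in (T4) with index $c$ equals $N_w$. Thus $k-\delta k-\iota\le k-\EE|B_c|+H(N_w|\Omega)$, and $\EE|B_c|=O(\zeta)$.

A point $i$ outside all these sets, for all $w$, has pattern $\{w:L_w(i)=0\}\in\cF$. So for some value of $\Omega$, the fraction of points whose pattern under $\tau$ lies outside $\cF$ is $O(|\Sigma|\ell|\Gamma|\eta)$. Choose $\eta$ to make this smaller than $\lambda$. Then $\TM$ halts, by Theorem~\ref{thm:BCLV}.\hfill$\blacksquare$

\section{The Regime $\epsilon\ge1/2$}\label{sec:hard}
Fix a rational $\epsilon\in[1/2,1)$, an integer $\Delta\ge1$, and a pair $\cE,\delta$ from Theorem~\ref{thm:entropy}. We build a channel, bound its two values from below, and then give a coding scheme.

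\subsection{The channel}
Choose integers $m,\nu$ with $\nu/m=1-\epsilon$ and $\nu\ge J+2$. Note that $2\nu\le m$. In this section the constants implied by $O(\cdot)$ are computable from $m$ alone. Let $K$ be a sufficiently large integer, also computable from $m$. Choose an integer $N\ge K(\Delta+2)/\delta$ such that every $Nh_j$ is an integer, and put
\[
R_0=2rN,\qquad\gamma=\frac{\delta}{Kr},\qquad\beta=\frac{\Delta+2}{R_0}<\frac1m .
\]

An input letter $a$ has three parts: a \emph{class} in $\{0,\dots,m-1\}$, a \emph{payload} in $\F^{5R_0}$, and a \emph{content} in $\cC^N$. Let $p_l(a)$ denote the first $l$ bits of the payload. We call classes $1,\dots,J$ \emph{sensors}, classes $J+1,\dots,2J$ \emph{balancers}, and all classes below $2\nu$ \emph{audible}. The substate alphabet is $\cT=\cA$.

At each use, the channel draws $u$ uniformly from $\cU^N$. It outputs $\theta$, $u$, and a symbol $b$ described below. Symbols of different kinds are distinct. We write $G_j(a)\in\F^{rN}$ for $g_j$ applied to $u$ and the content of $a$. There are three types of state.
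\begin{itemize}
\item \emph{Gate $\mathcal O$}, for each set $\mathcal O$ of $\nu$ classes. Here $b=p_{R_0}(a)$ if the class of $a$ is in $\mathcal O$, and $b$ is an erasure otherwise.
\item \emph{Probe $j$}, for each $j\in[J]$. This acts as the gate $\{0,\dots,\nu-1\}$, except that a letter of class $0$ gives $b=(G_j(a),p_{R_0-Nh_j}(a))$.
\item The \emph{mimic} state. Suppose that one of $a,t$, call it $a_0$, has class $0$, and the other, $a_j$, has class $j\in[J]$. Then $b$ is the \emph{collision symbol}
\[
\bigl(j,\ p_{R_0+Nh_j}(a_j)+G_j(a_0)\bigr),
\]
where $G_j(a_0)$ is padded with zeros. In every other case, $b$ is the multiset of those letters among $a,t$ whose class is audible.
\end{itemize}
Gates and probes are static. The mimic state is symmetric in $a$ and $t$. All transition probabilities are rational.

\subsection{Lower bounds on $\lo$ and $\up$}
We use two elementary bounds.

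\begin{lemma}\label{lem:count}
Suppose that $S$ takes each value with probability at most $\rho$, and that $\Sh$ is decoded from $Y$.
\begin{enumerate}
\item If $\Omega$ is independent of $S$ and determines a set $\mathcal Y_\Omega$ of at most $\Lambda$ outputs, then $\PP(\Sh=S,\,Y\in\mathcal Y_\Omega)\le\rho\Lambda$.
\item $I(S;Y)\ge\PP(\Sh=S)\log(1/\rho)-1$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Given $\Omega$, the probability in part 1 is at most $\sum_{y\in\mathcal Y_\Omega}\sum_s\rho\,Q_{\Sh|Y}(s|y)$. Part 2 is data processing for the event $\{\Sh=S\}$, which would have probability at most $\rho$ if $S$ and $Y$ were independent.
\end{IEEEproof}

\begin{theorem}\label{thm:converse}
Let $R\ge R_0-\Delta$. Then $\lo(n;R)\ge\epsilon-2^{-n}$. Moreover, if $\up(n;R)\le\epsilon+\gamma$ for infinitely many $n$, then $\cE$ has a $\delta$-solution.
\end{theorem}
\begin{IEEEproof}
Call a class \emph{heavy} in $x\in\cA^n$ if it occupies more than $\beta n$ positions. Every word has a heavy class, as $\beta<1/m$. Call $x$ \emph{$i$-pure} if $i$ is its only heavy class, and call its letters of other classes \emph{foreign}.

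Put $E=(\Delta+2)n$. A pure word has at most $m\beta n$ foreign letters, and $\log|\cA|=O(R_0)$. So the positions and values of these letters can be described with $O(E)$ bits. For $K$ large, every term $O(E)$ below satisfies
\begin{equation}\label{eq:small}
nrN+O(E)\le n(R_0-\Delta-1).
\end{equation}
Let $U$ be the sequence of channel draws $u$.

\emph{Step 1: gates.} If some heavy class of $X$ lies outside $\mathcal O$, then gate $\mathcal O$ produces more than $\beta n$ erasures. Given $U$, there are at most $2^n2^{R_0(1-\beta)n}=2^{n(R_0-\Delta-1)}$ such outputs. By Lemma~\ref{lem:count},
\begin{equation}\label{eq:gate}
\PP(\Sh=S\text{ under gate }\mathcal O)\le\PP(\text{all heavy classes of }X\text{ lie in }\mathcal O)+2^{-n}.
\end{equation}
For a uniformly random $\mathcal O$, the right side averages to at most $\nu/m+2^{-n}$. This proves the first claim.

Now fix a code that succeeds with probability at least $\nu/m-\gamma$ against every $q$. Take $n$ so large that all terms $o(1)$ below are at most $\gamma$. Let $\omega_i$ be the probability that $X$ is $i$-pure, and $\omega_*$ the probability that it is not pure.

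Two given classes both lie in a random $\mathcal O$ with probability $\frac{\nu(\nu-1)}{m(m-1)}\le\frac{\nu}{2m}$. So averaging \eqref{eq:gate} gives $\omega_*=O(\gamma)$. Then \eqref{eq:gate} gives $\sum_{i\in\mathcal O}\omega_i\ge\nu/m-O(\gamma)$ for every $\mathcal O$. The average of these sums is at most $\nu/m$, so each of them equals $\nu/m+O(\gamma)$. Comparing sets that differ in one class, we get
\begin{equation}\label{eq:weights}
\omega_i=1/m+O(\gamma)\ge1/(2m)\qquad\text{for all }i.
\end{equation}
In particular, given that $X$ is $i$-pure, each message has probability at most $2m/M$.

Let $\xi\in\cC^{nN}$ be distributed as the content of $X$ given that $X$ is $0$-pure. We show that $\xi$ is a $\delta$-solution.

\emph{Step 2: probes bound $H_j(\xi)$ from below.} Let the jammer use probe $j$. If $X$ is $i$-pure with $i\ge\nu$, the output is determined by $U$ and the foreign letters. By Lemma~\ref{lem:count} and \eqref{eq:small}, such words contribute $o(1)$ to the success probability. Hence
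\[
\nu/m-\gamma\le\omega_*+\sum_{i=1}^{\nu-1}\omega_i+\omega_0\,\PP(\Sh=S\mid X\text{ is $0$-pure})+o(1).
\]
By \eqref{eq:weights}, the conditional probability is $1-O(\gamma)$.

Condition on $X$ being $0$-pure. Lemma~\ref{lem:count} gives $I(S;Y)\ge nR_0-O(\gamma R_0n+E)$. On the other hand, $Y$ is determined by $U$, $g_j(U,\xi)$, the $n$ payload prefixes of length $R_0-Nh_j$, and the foreign letters. So
\[
I(S;Y)\le H(Y|U)\le H_j(\xi)+n(R_0-Nh_j)+O(E).
\]
Therefore
\begin{equation}\label{eq:lower}
H_j(\xi)\ge nNh_j-O(\gamma R_0n+E).
\end{equation}

\emph{Step 3: the mimic state bounds $H_j(\xi)$ from above.} Let $\mathcal G$ be the event that $X$ is pure with an audible class. Then $\PP(\mathcal G)=2\nu/m+O(\gamma)$. The jammer independently draws $(S',X')$ from the law of $(S,X)$ given $\mathcal G$, and plays $t^n=X'$ in the mimic state.

If $X$ is pure with a class that is not audible, the output is determined by $(U,X')$ and the foreign letters of $X$. Such words again contribute $o(1)$. It follows that $\PP(\Sh=S|\mathcal G)\ge1/2-O(\gamma)$.

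Given $\mathcal G$, the pairs $(S,X)$ and $(S',X')$ are independent and identically distributed, and the channel is symmetric in them. So $\PP(\Sh=S'|\mathcal G)=\PP(\Sh=S|\mathcal G)$. Also $\PP(S=S'|\mathcal G)=o(1)$. Thus $\PP(\Sh\in\{S,S'\}|\mathcal G)\ge1-O(\gamma)$.

Fix $j\in[J]$, and from now on condition on the event that $X$ is $j$-pure and $X'$ is $0$-pure. By \eqref{eq:weights} this event has probability at least $1/(4m^2)$ given $\mathcal G$. So we still have $\PP(\Sh\in\{S,S'\})\ge1-O(\gamma)$. The two pairs remain independent, and the content of $X'$ has the law of $\xi$. Define
\[
\widetilde Y=\bigl(p_{R_0+Nh_j}(X_i)+G_j(X'_i)\bigr)_{i=1}^n .
\]
Let $\Psi$ list the positions where $X$ or $X'$ is foreign, together with both letters at these positions. Then $\Psi$ takes $2^{O(E)}$ values, and $Y$ is a function of $(U,\widetilde Y,\Psi)$.

Given $(X,U)$, the vector $\widetilde Y$ takes at most $2^{nrN}$ values. Lemma~\ref{lem:count}, applied to $S'$, and \eqref{eq:small} give $\PP(\Sh=S')=o(1)$. Hence $\PP(\Sh=S)\ge1-O(\gamma)$, and $I(S;Y)\ge nR_0-O(\gamma R_0n+E)$. On the other hand,
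\[
I(S;Y)\le H(\widetilde Y|U)-H(\widetilde Y|X,U)+H(\Psi)\le n(R_0+Nh_j)-H_j(\xi)+O(E).
\]
Therefore
\begin{equation}\label{eq:upper}
H_j(\xi)\le nNh_j+O(\gamma R_0n+E).
\end{equation}

After division by the length $nN$, the error terms in \eqref{eq:lower} and \eqref{eq:upper} are $O(\gamma r+(\Delta+2)/N)=O(\delta/K)$. This is at most $\delta$ for $K$ large.
\end{IEEEproof}

\subsection{Upper bounds on $\lo$ and $\up$}
\begin{theorem}\label{thm:achieve}
Let $0<R<R_0$. Then $\limsup_n\lo(n;R)\le\epsilon$. If $\cE$ has an affine $0$-solution, then $\limsup_n\up(n;R)\le\epsilon$, and deterministic codes suffice.
\end{theorem}
\begin{IEEEproof}
Let $\xi^\circ$ be an affine word, of length $k$, with $H_j(\xi^\circ)\ge kh_j$ for all $j$. For the first claim take it from part 1 of Theorem~\ref{thm:entropy}. For the second claim take the $0$-solution.

\emph{The code.} Split the messages into groups $0,\dots,m-1$ whose sizes differ by at most one. Draw the codewords independently. A codeword of group $i$ has class $i$ in every position and independent uniform payloads. Its content is drawn independently of these, and consists of $\lfloor nN/k\rfloor$ independent copies of $\xi^\circ$ followed by fixed letters.

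Given $U$, the image of the content under $g_j$ is uniform on an affine subspace $\mathcal L_j(U)$. By the law of large numbers, with probability tending to one,
\begin{equation}\label{eq:dim}
\dim\mathcal L_j(U)=(nN/k)H_j(\xi^\circ)+o(n).
\end{equation}
The probability that some two codewords have equal payloads in at least $n/2$ positions is at most $M^22^n2^{-5R_0n/2}=o(1)$. Call the code \emph{separated} if there is no such pair.

\emph{Static states.} Given $U$ the channel is deterministic, and the decoder looks for the unique codeword that produces the output. Consider a codeword whose class is not erased. By \eqref{eq:dim}, with high probability over $U$, any other codeword gives the same output with probability at most $2^{-nR_0+o(n)}$. So in each static state, the expected fraction of errors within the $\nu$ unerased groups is $o(1)$.

\emph{The decoder in the mimic state.} Suppose that all $n$ symbols are collision symbols with the same $j$. The decoder then looks for the unique message of group $j$ whose sequence of payload prefixes, of length $R_0+Nh_j$ each, differs from the received sequence by a (padded) element of $\mathcal L_j(U)$.

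Otherwise the decoder lists all codewords whose letter belongs to the received multiset at every position. If the list has one member, it is the estimate. If it has two, the estimate is the winner under the following rules.
\begin{itemize}
\item Class $0$ beats every balancer.
\item Balancer $J+j$ beats sensor $j$.
\item For other pairs, number the messages within each group, and put $M_1=\lceil M/m\rceil$. Number $l$ beats number $l'$ if $(l-l')\bmod M_1$ lies strictly between $0$ and $M_1/2$. Ties are broken in a fixed way.
\end{itemize}
Under the last rule, any given codeword is beaten by a fraction $1/2+o(1)$ of each group. In all remaining cases the estimate is arbitrary. Now fix a separated code and a sequence $t^n$.

\emph{Case A: $t^n$ is not a codeword of an audible class.} Let the transmitted codeword $x$ have class $i\in\{J+1,\dots,2\nu-1\}$, and suppose that at most $n/2$ letters of $t^n$ have class $i$. There are no collisions, and $x$ is listed. Any other listed codeword $x'$ is audible and satisfies $x'_l\in\{x_l,t_l\}$ for all $l$. If $x'$ has a class other than $i$, then $x'=t^n$, which is excluded. If it has class $i$, then by separation it agrees with $t^n$ in more than $n/2$ positions, which is also excluded. So $x$ is decoded correctly.

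At most one class fills more than half of $t^n$. Hence at least $2\nu-J-2\ge\nu$ groups are decoded without error, and the error probability is at most $\epsilon+o(1)$.

This already proves the first claim. A fixed $t^n$ is a codeword of the random code with probability at most $M2^{-5R_0n}$. So the expected error is at most $\epsilon+o(1)$, uniformly over the jammer's pure strategies. For each $q$, some code does at least as well as the expectation.

\emph{Case B: $t^n$ is a codeword $x'$ of an audible class.} Now $\xi^\circ$ is a $0$-solution. Suppose that $x'$ has class $0$ and that the message is in group $j\in[J]$. The true message is then a candidate under the collision rule. It is the only one, unless its prefix sequence differs from that of another message of group $j$ by a vector in the direction space of $\mathcal L_j(U)$. Call this event an \emph{ambiguity}. It does not depend on $x'$. By \eqref{eq:dim}, its probability over the code, the message and $U$ is at most
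\[
M\,2^{nNh_j+o(n)}\,2^{-n(R_0+Nh_j)}+o(1)=o(1).
\]
By Markov's inequality we may fix a separated code for which the ambiguity probabilities, and the errors within unerased groups in all static states, are $o(1)$.

If $x\ne x'$ is audible and the two classes do not collide, the list is exactly $\{x,x'\}$. Indeed, a third listed codeword would agree with $x$ or with $x'$ in at least $n/2$ positions. We now count the fraction of each audible group that is decoded correctly, up to $o(1)$.
\begin{itemize}
\item If $x'$ has class $0$, the $J$ sensors succeed and the $J$ balancers fail. Each of the other $2\nu-2J$ groups succeeds half of the time.
\item If $x'$ is in sensor $j$, then balancer $J+j$ succeeds and we count group $0$ as failing. Each of the other $2\nu-2$ groups succeeds half of the time.
\item If $x'$ is in balancer $J+j$, then group $0$ succeeds and sensor $j$ fails. Each of the other $2\nu-2$ groups succeeds half of the time.
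\item Otherwise each of the $2\nu$ groups succeeds half of the time.
\end{itemize}
In every case the total is $\nu$ groups. So the error probability is at most $\epsilon+o(1)$, uniformly in $t^n$.
\end{IEEEproof}

\subsection{Undecidability of the minimax theorem and of the $\epsilon$-capacity}
Theorems~\ref{thm:entropy}, \ref{thm:converse} and \ref{thm:achieve}, together with $\up\ge\lo$, give the main result.

\begin{theorem}\label{thm:main}
Let $\epsilon\in[1/2,1)$ be rational. There is an algorithm that takes a Turing machine $\TM$ and an integer $\Delta\ge1$, and returns a channel $\cW$ with rational transition probabilities and only one non-static state, an integer $R_0>\Delta$, and a rational $\gamma>0$ independent of $\Delta$, such that:
\begin{enumerate}
\item $\lim_n\lo(n;R)=\epsilon$ for all $R\in[R_0-\Delta,R_0)$;
\item if $\TM$ halts, then $\lim_n\up(n;R)=\epsilon$ for all $R\in[R_0-\Delta,R_0)$, and deterministic codes attain this limit;
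\item if $\TM$ does not halt, then $\liminf_n\up(n;R)\ge\epsilon+\gamma$ for all $R\ge R_0-\Delta$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Let $\epsilon\in[1/2,1)$ be rational and let $c>0$. Consider channels with rational transition probabilities and one non-static state.
\begin{enumerate}
\item It is undecidable whether $\up(n;R)-\lo(n;R)\to0$ at a given integer rate $R$, even if $\lo(n;R)$ is known to converge to $\epsilon$.
\item $\Gap(\epsilon)$ is undecidable.
\item No algorithm lists, for every channel, rational upper bounds on $C_\epsilon$ whose infimum is at most $C_\epsilon+c$. In particular, no algorithm approximates $C_\epsilon$ to within $c$ bits.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
For parts 1 and 2, take $R=R_0-\Delta$, with rate margin $\Delta/2$ in part 2. For part 3, take $\Delta>c$. We have $C_\epsilon\ge R_0$ if $\TM$ halts, and $C_\epsilon\le R_0-\Delta$ otherwise. So $\TM$ fails to halt exactly when some listed bound is below $R_0$. This would make the non-halting machines recursively enumerable. Finally, an approximation to within $c$ gives an upper bound within $2c$, and $c$ is arbitrary.
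\end{IEEEproof}

\smallskip\noindent\emph{Remark.}
The linear programming converse of \cite{JK} is a lower bound on $\lo$. In case 3 of Theorem~\ref{thm:main} it therefore misses the Shannon solution by at least $\gamma$ in the limit. Part 3 of Corollary~\ref{cor:main} shows that no computable refinement repairs this for all channels. This covers hierarchies of relaxations, and formulas with auxiliary random variables that can be evaluated by an algorithm. All these statements also hold for deterministic codes, since the converse allows stochastic codes and the achievability does not need them.

\section{Conclusion}\label{sec:conc}
We studied the coding game against a jammer that fixes one state for the block and varies a substate from letter to letter. Its lower value is single-letter, and so is the $\epsilon$-capacity below error probability $1/2$. From $1/2$ onward the jammer can profit by impersonating the encoder. The upper value then contains the halting problem, and so does the question of whether the Shannon and von Neumann solutions agree.

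Two questions remain open. Our margin $\gamma$ depends on the machine, and we do not know whether it can be made an absolute constant. Our construction also uses the state that is fixed for the block. We do not know whether the $\epsilon$-capacity of a single AVC with a linear state constraint, the model of \cite{CN}, is computable.

\appendices
\section{Proof of Proposition~\ref{prop:easy}}\label{app:easy}
\emph{Part 4 and the lower bound in part 1.} Choose finite nets of input distributions and of channels in $\cV$, such that moving either argument of $I$ to a nearest net point changes $I$ by at most $\eta/8$. On the nets, compute rational values $\widetilde I$ within $\eta/8$ of $I$. Let $v$ be the value of the matrix game with payoff $\II\{\widetilde I(P,V)\le R-\eta/2\}$, in which $P$ minimizes. All of this is effective for rational data.

An optimal mixed strategy of the minimizer shows that $\vartheta(R-\eta)\le v$. By von Neumann's theorem, the maximizer has a distribution $q_0$ on the net with
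\[
q_0\{V:I(P,V)\le R-\eta/4\}\ge v\qquad\text{for every }P.
\]
Averaging over $\mu$ gives $v\le\vartheta(R)$.

Now let the jammer draw $V$ from $q_0$ and realize it with i.i.d.\ substates. By the strong converse for each input type \cite{CK}, the probability that $\Sh=S$ while the type $P$ of $X$ satisfies $I(P,V)\le R-\eta/4$ is $o(1)$, uniformly over codes. Since $X$ is independent of $V$, we get $\lo(n;R)\ge v-o(1)$.

\emph{The upper bound in part 1.} Fix $\mu$. Draw $P$ from $\mu$, draw all codeword letters independently from $P$, and decode by maximum empirical mutual information. Fix $(\theta,t^n)$, and let $V\in\cV$ be the average of the channels $W_\theta(\cdot|\cdot,t_i)$. The joint type of $(X,Y)$ concentrates at $P\times V$, uniformly in $(\theta,t^n)$. An independent codeword has empirical mutual information at least $R+\eta/2$ with $Y$ with probability at most $2^{-n(R+\eta/2)+o(n)}$ \cite{CK}. So the expected error is at most
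\[
\sup_{V\in\cV}\mu\{P:I(P,V)\le R+\eta\}+o(1),
\]
uniformly in $(\theta,t^n)$. Against any $q$, some code of the ensemble does at least this well.

\emph{Part 2.} Following \cite{Ahl}, sample $n^2$ codes from this ensemble. By Hoeffding's inequality and a union bound over the $|\Theta||\cT|^n$ pure strategies, some sample has mean error within $n^{-1/4}$ of the expectation against all of them. The encoder picks one of these codes uniformly. It remains to send the index reliably in a prefix of $o(n)$ letters, since the margin $\eta$ absorbs the loss of length.

Every pair of states, equal or distinct, forms a channel of positive capacity. Send the index once for each pair, with a code of length $\lceil\sqrt n\rceil$ for that pair. To do so, divide the messages of that code into $n^2$ nearly equal sets, and choose uniformly within a set. The decoder finds a state $\theta$ such that all pairs containing $\theta$ return the same index, and outputs this index. With high probability all pairs containing the true state are decoded correctly. The true state then qualifies. Any other qualifying state gives the same index, because the two states share a pair.

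\emph{Part 3.} The jammer encodes an independent message $S'$. It passes the result through $T$ and uses $\theta$, or passes it through $T'$ and uses $\theta'$. By \eqref{eq:sym}, the success probability under the second attack equals $\PP(\Sh=S')$ under the first. So the two success probabilities add up to at most $1+1/M$.\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:perm}}\label{app:perm}
\emph{Step 1: passage to subspaces.} Let $T=\bar Z+\bar A$. The hypotheses give $I(\bar Z;\bar A)\le3\delta k$ and $I(T;\bar Z)\le3\delta k$. By (R1) and (R2), there are subspaces $V_t\subseteq(\F^k)^2$ such that the distances $d_t=d[(\bar Z|T=t);U_{V_t}]$ satisfy $\EE d_T=O(\delta k)$. By (R3), for every linear map $\phi$,
\begin{equation}\label{eq:transfer}
\bigl|H(\phi(\bar Z)|T=t)-\dim\phi(V_t)\bigr|\le2d_t .
\end{equation}

Let $z_i,z'_i$, $i\in[k]$, be the $2k$ coordinate functionals restricted to $V_T$. We treat them as $2k$ distinct elements even when some of them coincide. Form a random set $D$ of elements, independently of $(\bar Z,T)$, by including each $z_i$ with probability $\alpha$ and each $z'_i$ with probability $\alpha'$. Let $f(\alpha,\alpha')$ be the expected rank of $D$, where the expectation is also over $T$.

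By \eqref{eq:transfer}, the bound on $I(T;\bar Z)$, and (T3),
\begin{equation}\label{eq:f}
f(\alpha,\alpha')=k(\alpha+\alpha'-\alpha\alpha')+O(\delta k)
\end{equation}
on $\mathcal D^2$. The polynomial $f$ is $k$-Lipschitz in each variable, so \eqref{eq:f} holds on all of $[0,1]^2$.

\emph{Step 2: counting parallel pairs.} Call two elements \emph{parallel} if they are equal and nonzero modulo the span of $D$. Parallel elements lie outside $D$. Over $\F$, for distinct elements $x,y\notin D$,
\[
\mathrm{rk}(D\cup\{x\})+\mathrm{rk}(D\cup\{y\})-\mathrm{rk}(D\cup\{x,y\})-\mathrm{rk}(D)=\II\{x,y\text{ are parallel}\}.
\]
Let $n_{01}$ count the parallel pairs $(z_i,z'_j)$. Let $n_{00}$ and $n_{11}$ count the ordered parallel pairs $(z_i,z_j)$ and $(z'_i,z'_j)$ with $i\ne j$. Second derivatives of $f$ are sums of expected second differences of the rank, so
\[
\EE n_{01}=-(1-\alpha)(1-\alpha')f_{\alpha\alpha'},\qquad
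\EE n_{00}=-(1-\alpha)^2f_{\alpha\alpha},\qquad
\EE n_{11}=-(1-\alpha')^2f_{\alpha'\alpha'} .
\]
In particular, these three derivatives are nonpositive.

Now draw $\alpha,\alpha'$ independently from the density $\psi(x/\eta)/\eta$ on $[0,\eta]$, where $\psi(x)=30x^2(1-x)^2$. Both $\psi$ and $\psi'$ vanish at $0$ and $1$. Integrating by parts twice, the error term in \eqref{eq:f} contributes $O(\delta k/\eta^2)=O(\eta k)$ to the mean of each second derivative. Therefore
\[
\EE n_{01}\ge k-O(\eta k),\qquad\EE n_{00}+\EE n_{11}=O(\eta k),\qquad\EE|D|\le2\eta k .
\]

\emph{Step 3: the permutation.} Consider a class of mutually parallel elements, with $a$ elements of the form $z_i$ and $b$ of the form $z'_j$. For all nonnegative integers $a,b$,
\[
ab\le\II\{a=b=1\}+a(a-1)+b(b-1).
\]
So at least $n_{01}-n_{00}-n_{11}$ classes have the form $\{z_i,z'_j\}$. Put $\pi(j)=i$ for each such class, and extend $\pi$ to a permutation by a fixed rule. The expected number of indices $j$ that are not matched by a class is $O(\eta k)$.

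For each matched $j$, the functional $z'_j+z_{\pi(j)}$ lies in the span of $D$. Hence the map $(z,z')\mapsto z'+z\circ\pi$ has expected rank $O(\eta k)$ on $V_T$.

Put $\Omega=(T,D)$, with $D$ recorded as a set of indices. It determines $\pi$. Since $D$ is independent of $(\bar Z,T)$, we have $I(\Omega;\bar Z)=I(T;\bar Z)=O(\delta k)$. For the same reason \eqref{eq:transfer} applies for each value of $D$, and it gives $H(Z'+Z\circ\pi|\Omega)=O(\eta k)$.\hfill$\blacksquare$

\end{document}
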